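# The Gaussian CEO Problem on a Tree with Several Distortion Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a CEO problem in which the source is a Gauss–Markov tree. Any number of agents observe vertices of the tree in Gaussian noise, and the central unit must reproduce several vertices, each within its own mean square error. The rate-distortion region is known for one constraint and any number of agents, and for two constraints and two agents. Here, we determine the entire region for two adjacent constrained vertices, for every tree, every placement of the agents and all distortions. Next, we determine the minimum sum-rate for any number of constraints that lie on a path, again for all distortions. For an arbitrary set of constraints, we obtain the sum-rate provided that an agent is active at each junction of the subtree that they span. In all these cases, the Gaussian Berger–Tung scheme is optimal without time-sharing. Our converse uses the de Bruijn identity and the connection between the Fisher information and the MMSE. With these tools, we extend Courtade's strong entropy power inequality to messages that are generated along a path.

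## 1 Introduction

We consider a collection of jointly Gaussian sources that are Markov with respect to a tree. Each agent sees a noisy version of one source and describes it to a central unit over a rate-limited link. The central unit must reproduce a prescribed set of the sources, with a separate distortion constraint on each. The natural scheme is Gaussian quantization followed by binning, which gives the Berger–Tung inner bound [1]. We ask when this scheme is optimal. Some structure on the sources is needed, since lattice codes can outperform it for general covariances [2].

The answer is known when there is a single distortion constraint. The region of the scalar Gaussian CEO problem, where the tree has one vertex, is obtained in [3], [4]. In [5], Tavildar, Viswanath and Wagner extend this result to every Gauss–Markov tree; see also [6].

The answer is also known for two constraints and two agents. In [7], Wagner, Tavildar and Viswanath determine the region for two sources, each seen by one agent. Other proofs are given in [8], by estimation-theoretic arguments, and in [9], by a strengthened entropy power inequality that builds on [10].

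The results for several constraints and more than two agents are partial. For directly observed sources, the sum-rate is found under a symmetry assumption in [7], and sufficient conditions for the tightness of the Berger–Tung sum-rate are given in [8], [11]. For remote sources, the bounds in [12] meet under a sum-distortion constraint that is below a threshold. The bounds in [13] meet, for a given tangent hyperplane, at high resolution.

In this paper, we obtain two exact results. First, we determine the entire rate-distortion region when two adjacent vertices of an arbitrary tree are constrained. This theorem contains both the main result of [5] and the main result of [7]. In particular, it solves the CEO problem for two correlated sources with any number of agents observing each. Second, we determine the sum-rate for any number of constraints. No further condition is needed if the constrained vertices lie on a path. Otherwise, we need an active agent at each junction.

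Our starting point is the technique that Ekrem and Ulukus use in [14] for the vector Gaussian CEO problem. They control a conditional entropy by a Fisher information, express the Fisher information through MMSE terms, and split these terms by conditional independence. Applied at a vertex of the tree, this gives a recursion of the kind used in [5]. We also apply it at a point that moves along a path, while a noisy observation of the end of the path improves at a matched speed. This relates the entropies at the two ends of the path, whatever messages are generated in between. For a single edge, we recover the inequality of [9], [10], which is proved in [9] by a doubling argument.

We do not settle the problem for every set of constraints. Outside the case of two adjacent vertices, we obtain only part of the boundary of the region, and we do not obtain the sum-rate in general when all agents at a junction are silent.

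## 2 Problem Statement and the Main Results

Let $\{X_v\}_{v\in\mathcal V}$ be zero-mean, jointly Gaussian and Markov with respect to a finite tree. We assume that the correlation coefficient across each edge has absolute value in $(0,1)$. The source consists of i.i.d. copies of this vector. Agent $\ell\in\mathcal L=\{1,\ldots,L\}$ is attached to a vertex $v(\ell)$ and observes
$$Y_{\ell,i}=X_{v(\ell),i}+N_{\ell,i},\qquad i=1,\ldots,n \tag{1}$$
where the noise terms are zero-mean Gaussian with variance $\sigma_\ell^2>0$, and are independent of each other and of the source. A vertex may have any number of agents, including none. Noiseless agents are treated in Section 6. All logarithms are natural.

Let $\mathcal C\subseteq\mathcal V$ be the nonempty set of constrained vertices. In an $(n,\mathbf R,\mathbf D)$ code, agent $\ell$ sends a function $B_\ell$ of $Y_\ell^n$ that takes at most $e^{nR_\ell}$ values. From $B=(B_1,\ldots,B_L)$, the central unit estimates $X_v^n$ with mean square error at most $D_v$ per symbol, for each $v\in\mathcal C$. A pair $(\mathbf R,\mathbf D)$ is *achievable* if it is a limit of pairs for which codes exist. The rate-distortion region $\mathcal R(\mathbf D)$ is the set of all $\mathbf R$ such that $(\mathbf R,\mathbf D)$ is achievable.

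For $\boldsymbol\lambda\in[0,\infty)^L$, define the test channels
$$U_\ell=\sqrt{\lambda_\ell}\,Y_\ell+W_\ell \tag{2}$$
where the $W_\ell$ are independent standard Gaussian variables. Agent $\ell$ is *active* if $\lambda_\ell>0$, and *silent* otherwise. We write $g(\mathcal S)=I(Y_{\mathcal S};U_{\mathcal S})$ and $d_v=\mathrm{Var}(X_v|U_{\mathcal L})$. Let $\mathcal P(\boldsymbol\lambda)$ be the set of rate tuples satisfying
$$\sum_{\ell\in\mathcal A}R_\ell\ \ge\ g(\mathcal L)-g(\mathcal A^c),\qquad \mathcal A\subseteq\mathcal L \tag{3}$$
and let $\mathcal R^i(\mathbf D)$ be the union of $\mathcal P(\boldsymbol\lambda)$ over all $\boldsymbol\lambda$ with $d_v\le D_v$ for $v\in\mathcal C$. This is the Gaussian Berger–Tung inner bound, so $\mathcal R^i(\mathbf D)\subseteq\mathcal R(\mathbf D)$ [1], [12].

Our first main result is the following.

**Theorem 1** *If $\mathcal C$ consists of two adjacent vertices, then $\mathcal R(\mathbf D)=\mathcal R^i(\mathbf D)$ for all $\mathbf D$.*

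Next, we consider an arbitrary set $\mathcal C$. The *span* $\mathcal T$ is the smallest subtree containing $\mathcal C$. A *junction* is a vertex of $\mathcal T$ with at least three neighbors in $\mathcal T$. Agent $\ell$ is *local* to $v\in\mathcal T$ if $v$ is the vertex of $\mathcal T$ closest to $v(\ell)$.

**Theorem 2** *Let $\boldsymbol\lambda^*$ minimize $g(\mathcal L)$ subject to $d_v\le D_v$, $v\in\mathcal C$. Assume that every junction has a local agent that is active under $\boldsymbol\lambda^*$. Then, the minimum sum-rate over $\mathcal R(\mathbf D)$ equals the value of $g(\mathcal L)$ at $\boldsymbol\lambda^*$. In particular, if $\mathcal C$ is contained in a path, this holds with no assumption on $\boldsymbol\lambda^*$.*

We note that $\boldsymbol\lambda^*$ exists whenever $D_v>\mathrm{Var}(X_v|Y_{\mathcal L})$ for all $v\in\mathcal C$. Theorems 1 and 2 are deduced in Appendix A from the results of the next section.

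## 3 Characterization by Tangent Hyperplanes

Fix weights $\mu_\ell\ge0$ for the rates and $w_v\ge0$ for the distortions, with $w_v=0$ for $v\notin\mathcal C$. Let $\mathcal S_\theta=\{\ell:\mu_\ell\le\theta\}$ and
$$F(\boldsymbol\lambda)=\int_0^\infty\big[g(\mathcal L)-g(\mathcal S_\theta)\big]\,d\theta+\frac12\sum_v w_vd_v. \tag{4}$$
Since the $U_\ell$ are conditionally independent given $Y_{\mathcal L}$, the function $g$ is submodular, and $\mathcal P(\boldsymbol\lambda)$ is a contra-polymatroid. Hence, the integral in (4) is the minimum of $\sum_\ell\mu_\ell R_\ell$ over $\mathcal P(\boldsymbol\lambda)$ [15, Lemma 3.3]. Differentiating (4), we get
$$2\frac{\partial F}{\partial\lambda_\ell}=\mu_\ell\mathrm{Var}(Y_\ell|U_{\mathcal L})-\int_{\mu_\ell}^\infty\big[\mathrm{Var}(Y_\ell|U_{\mathcal S_\theta})-\mathrm{Var}(Y_\ell|U_{\mathcal L})\big]d\theta-\sum_vw_v\mathrm{Cov}(X_v,Y_\ell|U_{\mathcal L})^2. \tag{5}$$
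We call $\boldsymbol\lambda$ a *KKT point* if (5) is zero for the active agents and non-negative for the silent ones. Our aim is to show that such a point is optimal among all codes, i.e., that
$$\sum_\ell\mu_\ell R_\ell+\frac12\sum_{v\in\mathcal C}w_vD_v\ \ge\ F(\boldsymbol\lambda)\qquad\text{for all achievable }(\mathbf R,\mathbf D). \tag{6}$$

Once a root is chosen, we say that agent $\ell$ is *below* $v$ if the path from $v(\ell)$ to the root contains $v$.

**Theorem 3** *Assume that (5) is zero for all $\ell$. Assume also that there is a root in $\mathcal T$ such that, for each $v\in\mathcal T$ with an agent below it, the largest weight $\mu_\ell$ below $v$ is attained by an agent local to $v$. Then, (6) holds.*

Theorem 3 applies to any set $\mathcal C$. For the sum-rate, we can say more. Let $\rho_{uv}$ be the correlation coefficient of $X_u$ and $X_v$ given $U_{\mathcal L}$, and define
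$$c_v=w_vd_v,\qquad \beta_v=\sum_uc_u\rho_{uv}^2. \tag{7}$$

**Theorem 4** *Let $\mu_1=\cdots=\mu_L=1$, and let $\boldsymbol\lambda$ be a KKT point such that $\beta_v\ge1$ at every junction $v$. Then, (6) holds.*

The proofs of Theorems 3 and 4 are given in Section 5.

### 3.1 Two Correlated Remote Sources

When the tree is a single edge, Theorem 1 takes the following form. Let $\mathbf K_X$ be the covariance matrix of $(X_1,X_2)$, let $\mathbf e_1,\mathbf e_2$ be the unit vectors, and set
$$\boldsymbol\Sigma_{\mathcal S}=\Big(\mathbf K_X^{-1}+\sum_{\ell\in\mathcal S}\frac{\lambda_\ell}{1+\sigma_\ell^2\lambda_\ell}\,\mathbf e_{v(\ell)}\mathbf e_{v(\ell)}^\top\Big)^{-1}.$$

**Corollary 1** *For two sources and any number of agents, $\mathcal R(D_1,D_2)$ is the union of the rate tuples satisfying*
$$\sum_{\ell\in\mathcal A}R_\ell\ge\frac12\log\frac{|\boldsymbol\Sigma_{\mathcal A^c}|}{|\boldsymbol\Sigma_{\mathcal L}|}+\sum_{\ell\in\mathcal A}\frac12\log(1+\sigma_\ell^2\lambda_\ell),\qquad\mathcal A\subseteq\mathcal L$$
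*over all $\boldsymbol\lambda$ with $[\boldsymbol\Sigma_{\mathcal L}]_{11}\le D_1$ and $[\boldsymbol\Sigma_{\mathcal L}]_{22}\le D_2$.*

With one agent for each source, this is the remote source result of [7].

## 4 The Wang–Chen–Wu Condition

In this section, we compare Theorem 4 with the sufficient condition of [8]. We consider the direct problem, where $\mathcal C=\mathcal V$ and each vertex has one noiseless agent. Let $\mathbf K_X$ be the covariance matrix of the source, and let $r_e$ be its correlation coefficient across the edge $e$.

**Corollary 2** *Assume that $\boldsymbol\Sigma=(\mathbf K_X^{-1}+\mathrm{diag}\,\boldsymbol\lambda)^{-1}$ has diagonal $\mathbf D$ for some $\boldsymbol\lambda\ge\mathbf 0$. Assume also that the correlation coefficients $\rho_e$ of $\boldsymbol\Sigma$ across the edges satisfy $\sum_{e\ni v}\rho_e^2/(1+\rho_e^2)\le1$ at each vertex $v$. Then, the minimum sum-rate is*
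$$\frac12\log\frac{|\mathbf K_X|}{|\boldsymbol\Sigma|}=\sum_v\frac12\log\frac{\mathrm{Var}(X_v)}{D_v}+\sum_e\frac12\log\frac{1-r_e^2}{1-\rho_e^2}.$$

The proof is given in Appendix B.

The condition of [8], in the form stated in [11, Theorem 1], requires a diagonal matrix $\boldsymbol\Gamma$ with
$$\boldsymbol\Gamma\preceq\boldsymbol\Sigma,\qquad\boldsymbol\Gamma+\mathbf G\succeq\mathbf 0 \tag{8}$$
where $\mathbf G=\boldsymbol{\Sigma\Pi\Sigma}-\boldsymbol\Sigma$, and $\boldsymbol\Pi$ is the unique diagonal matrix that makes the diagonal of $\mathbf G$ zero.

Now, we give an example where Corollary 2 applies and (8) fails. Take any tree whose maximum degree is three. Let $\boldsymbol\Sigma$ be the Gauss–Markov correlation matrix with $\rho_e=1/\sqrt2$ on every edge. Let $\mathbf K_X^{-1}=\boldsymbol\Sigma^{-1}-\epsilon\mathbf I$ for a small $\epsilon>0$, and let $D_v=1$. By Corollary 2, the sum-rate is $-\frac12\log|\mathbf I-\epsilon\boldsymbol\Sigma|$.

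By Appendix B, $\Pi_{vv}=1-\deg(v)/3$. Consider a vertex $0$ with neighbors $1,2,3$. For distinct $i,j\in\{1,2,3\}$, we have $G_{0i}=1/(3\sqrt2)$, $G_{ij}=1/3$ and $\Sigma_{ij}=1/2$. We restrict (8) to these four vertices and average over the permutations of the neighbors, so that $\boldsymbol\Gamma=\mathrm{diag}(\gamma_0,\gamma,\gamma,\gamma)$. Then, (8) implies
$$\tfrac13\le\gamma\le\tfrac12,\qquad(1-\gamma_0)(2-\gamma)\ge\tfrac32,\qquad\gamma_0\big(\gamma+\tfrac23\big)\ge\tfrac16.$$
The first two conditions give $\gamma_0\le1/10$, and hence $\gamma_0(\gamma+2/3)\le7/60$. This contradicts the third.

## 5 Proofs of Theorem 3 and Theorem 4

### 5.1 Background

For random vectors in $\mathbb R^n$, we write $\langle Z,Z'\rangle=\frac1nE[Z^\top Z']$ and $\|Z\|^2=\langle Z,Z\rangle$. The MMSE, the Fisher information and the entropy power are
$$\mathrm{mmse}(Z|T)=\|Z-E[Z|T]\|^2,\qquad J(Z|T)=\|\nabla_z\log p(Z|T)\|^2,\qquad\mathsf N(Z|T)=\frac{e^{\frac2nh(Z|T)}}{2\pi e}.$$

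**Lemma 1** ([16], [17], [18]) *Let $Z$ have finite second moments, and let $G\sim\mathcal N(\mathbf 0,\mathbf I)$ be independent of $(Z,T)$.*

*(a) We have $\mathsf N(Z|T)\le\mathrm{mmse}(Z|T)$. If the conditional density is smooth, then also $1/J(Z|T)\le\mathsf N(Z|T)$.*

*(b) We have $\frac{d}{dq}\frac2nI(Z;\sqrt qZ+G\,|\,T)=\mathrm{mmse}(Z|T,\sqrt qZ+G)$.*

*(c) For $Z_t=Z+\sqrt tG$ and $t>0$, we have*
$$\frac d{dt}\log\mathsf N(Z_t|T)=J(Z_t|T)=\Big\|E\Big[\frac{Z-Z_t}{t}\,\Big|\,Z_t,T\Big]\Big\|^2.$$

We also use the fact that, if $Z'$ is obtained from $Z$ through a Gaussian channel with independent noise, then $I(Z';T)\to I(Z;T)$ as the noise vanishes. This follows from data processing and the lower semicontinuity of mutual information.

### 5.2 An Entropy Power Inequality Along a Path

**Lemma 2** *Let $Z_0\sim\mathcal N(\mathbf 0,\sigma^2\mathbf I)$ with $\sigma^2>0$, and let $Z_t-Z_0$ be an independent standard Brownian motion in $\mathbb R^n$. Let $0=t_0<\cdots<t_K=s$. Let $B=(B^0,\ldots,B^K)$ take finitely many values, with conditional law $\prod_ip(b^i|Z_{t_i})$ given the whole path. Define*
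$$\eta=\exp\Big(-\frac2n\sum_{i=1}^KI(Z_{t_i};B|Z_{t_{i-1}})\Big).$$
*Then, we have*
$$\mathsf N(Z_s|B)\ \ge\ \eta^2\,\mathsf N(Z_0|B)+s\,\eta. \tag{9}$$

For $K=1$, (9) is a rearrangement of [9, Theorem 2], applied conditionally on $B^0$.

**Proof:** Let $V_q=\sqrt qZ_s+G$, where $G$ is an independent standard Gaussian vector. Fix $t\in(t_i,t_{i+1})$, and set $\Delta=s-t$, $B^-=(B^0,\ldots,B^i)$ and $B^+=(B^{i+1},\ldots,B^K)$. Given $Z_t$, the past of the path together with $B^-$ is independent of the future together with $(B^+,V_q)$. A hat denotes conditional expectation given $(Z_t,B,V_q)$. Define
$$\xi^-=\frac{Z_{t_i}-Z_t}{t-t_i},\qquad\xi^+=\frac{Z_{t_{i+1}}-Z_t}{t_{i+1}-t},\qquad J^-(t)=\|\hat\xi^-\|^2,\qquad J^+(t,q)=\|\hat\xi^+\|^2$$
and
$$e(q)=\mathrm{mmse}(Z_s|B,V_q),\qquad e(t,q)=\mathrm{mmse}(Z_s|Z_t,B,V_q).$$

First, we obtain a bound for fixed $t$ and $q$. Let $\psi=\hat\xi^-+\hat\xi^+$, which is the score of $Z_t$ given $(B,V_q)$. We have $\hat\xi^-=E[\xi^-|Z_t,B^-]$ and $E[\hat\xi^+|Z_t,B^-]=0$. Hence, the Fisher information splits as
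$$\|\psi\|^2=J^-+J^+. \tag{10}$$
The sum $\xi^-+\xi^+$ is a multiple of the Brownian bridge on $[t_i,t_{i+1}]$ at time $t$. It therefore has zero mean and is independent of $(Z_s,B,V_q)$. Thus, $\psi$ is orthogonal to every function of $(B,V_q)$, and
$$\langle\hat Z_s,\psi\rangle=\langle\hat Z_s-Z_s,\xi^-+\xi^+\rangle=\langle\hat Z_s-Z_s,\xi^+\rangle=\langle\hat Z_s-Z_t,\hat\xi^+\rangle-1. \tag{11}$$
The second equality holds because $Z_s$ and $\xi^-$ are independent given $(Z_t,B,V_q)$. The third uses $\langle Z_s-Z_t,\xi^+\rangle=1$. Since $\|\hat Z_s-Z_t\|^2=\Delta-e(t,q)$, (11) gives
$$2\langle\hat Z_s,\psi\rangle\le\frac{\Delta-e(t,q)}{\Delta}+\Delta J^+-2. \tag{12}$$
Fix $\kappa>0$. Expanding $\|\hat Z_s-E[Z_s|B,V_q]+\kappa\Delta\psi\|^2\ge0$ and using (10) and (12), we get
$$e(q)\ \ge\ (1+\kappa)\big[e(t,q)-\kappa\Delta^2J^+\big]+\kappa\Delta-\kappa^2\Delta^2J^-. \tag{13}$$

Next, we identify the terms in (13) as derivatives. For $t\in[t_i,t_{i+1})$, let
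$$\Phi(t,q)=\frac2nI(Z_{t_{i+1}},\ldots,Z_{t_K};B^+,V_q\,|\,Z_t).$$
By the chain rule, $\Phi(0,0)=-\log\eta$. By Lemma 1(b), $\partial_q\Phi=e(t,q)$.

To find $\partial_t\Phi$, let $\tau=t_{i+1}-t$. Since $Z_0$ is Gaussian, $Z_t$ is the output of a Gaussian channel with input $Z_{t_{i+1}}$ and signal-to-noise ratio $1/\tau-1/(\sigma^2+t_{i+1})$. The noise of this channel is independent of $(Z_{t_{i+1}},\ldots,Z_{t_K},B^+,V_q)$. Up to a term that does not depend on $t$, we have
$$\Phi(t,q)=\frac2n\big[I(Z_{t_{i+1}};Z_t|B^+,V_q)-I(Z_{t_{i+1}};Z_t)\big].$$
Hence, Lemma 1(b) gives
$$\partial_t\Phi=\frac{\mathrm{mmse}(Z_{t_{i+1}}|Z_t,B^+,V_q)-\tau}{\tau^2}=-J^+(t,q).$$
Both partial derivatives are continuous for $t\in(t_i,t_{i+1})$, because the MMSE is continuous in the signal-to-noise ratios. Moreover, $\Phi$ is continuous across the points $t_i$, because it is Lipschitz in $q$ and $I(Z_{t_{i+1}};B^+,V_q|Z_t)\to0$ as $t\uparrow t_{i+1}$.

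For $J^-$, Lemma 1(c) gives
$$\begin{aligned}\frac n2\int_{t_i}^{t_{i+1}}J^-dt&=h(Z_{t_{i+1}}|B^-)-h(Z_{t_i}|B^-)\\&=h(Z_{t_{i+1}}|Z_{t_i})-h(Z_{t_i}|Z_{t_{i+1}},B)\\&=h(Z_{t_{i+1}}|B)-h(Z_{t_i}|B)+I(Z_{t_{i+1}};B|Z_{t_i})\end{aligned}$$
where the second line uses the Markov chain $B^-\to Z_{t_i}\to Z_{t_{i+1}}\to B^+$. Summing over $i$, we get
$$\int_0^sJ^-dt=\log\frac{\mathsf N(Z_s|B)}{\eta\,\mathsf N(Z_0|B)}. \tag{14}$$

Finally, we let $t$ move with $q$ so that $\Delta=(1/s+\kappa q)^{-1}$. Then, $t=0$ at $q=0$ and $dt/dq=\kappa\Delta^2$. Except at finitely many values of $q$, (13) becomes
$$e(q)\ge(1+\kappa)\frac{d\Phi}{dq}+\kappa\Delta-\kappa J^-\frac{dt}{dq}.$$
We integrate over $[0,Q]$, and use Lemma 1(b) on the left-hand side. On the right-hand side, we use $\Phi(t,Q)\ge\frac2nI(Z_s;V_Q|Z_t)=\log(1+Q\Delta)$. This yields
$$\log\big(Q\,\mathsf N(Z_s+G/\sqrt Q\,|B)\big)\ge(1+\kappa)\log\big((1+Q\Delta)\eta\big)+\log(1+\kappa sQ)-\kappa\int_0^sJ^-dt.$$
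We subtract $\log Q$, let $Q\to\infty$, and use $Q\Delta\to1/\kappa$ and (14). With $\vartheta=\kappa/(1+\kappa)$, the result is
$$\log\mathsf N(Z_s|B)\ \ge\ \vartheta\log\frac{\eta^2\mathsf N(Z_0|B)}{\vartheta}+(1-\vartheta)\log\frac{s\eta}{1-\vartheta}. \tag{15}$$
Maximizing over $\vartheta\in(0,1)$ gives (9). ∎

### 5.3 Bounds for an Arbitrary Code

It suffices to prove (6) for an $(n,\mathbf R,\mathbf D)$ code, which we now fix. We add each agent $\ell$ to the tree as a leaf, with $X_\ell=Y_\ell$ and $w_\ell=0$, and extend $d_v$, $\rho_{uv}$ and $\beta_v$ to these leaves. The other vertices are called *hidden*.

Choose a root $r\in\mathcal T$. We write $p(v)$ for the parent of $v$, and $k\to v$ if $k$ is a child of $v$. After rescaling the variables, and $\mathbf D$, $\boldsymbol\lambda$ and $\mathbf w$ with them, we have
$$X_v=X_{p(v)}+N_v$$
where the $N_v$ are independent with variances $s_v>0$. Here, $p(r)$ is a fictitious vertex with $X_{p(r)}=0$.

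For $\mathcal S\subseteq\mathcal L$, define
$$h_v^{\mathcal S}=e^{-2I(X_v;U_{\mathcal S}|X_{p(v)})},\qquad\eta_v^{\mathcal S}=e^{-\frac2nI(X_v^n;B_{\mathcal S}|X_{p(v)}^n)}.$$
Both depend only on the agents of $\mathcal S$ in the subtree of $v$. We omit the superscript when $\mathcal S=\mathcal L$. The chain rule along the tree gives
$$2g(\mathcal S)=-\sum_v\log h_v^{\mathcal S},\qquad\frac2nH(B_{\mathcal S})=-\sum_v\log\eta_v^{\mathcal S}. \tag{16}$$

The next lemma is a form of the recursion in [5]. We prove it by the argument of [14].

**Lemma 3** *For each hidden vertex $v$, we have*
$$\frac1{\eta_v^{\mathcal S}}\le1+s_v\sum_{k\to v}\frac{1-\eta_k^{\mathcal S}}{s_k}. \tag{17}$$
*The same relation holds with equality when $\eta$ is replaced by $h$.*

**Proof:** Let $B^k$ collect the messages of the agents of $\mathcal S$ in the subtree of $k$. The score of $X_v^n$ given $(X_{p(v)}^n,B_{\mathcal S})$ is
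$$-\frac{N_v^n}{s_v}+\sum_{k\to v}\frac{E[N_k^n|X_v^n,B^k]}{s_k}.$$
Given $(X_{p(v)}^n,X_v^n)$, the terms of the sum are independent and have zero mean. Hence,
$$J(X_v^n|X_{p(v)}^n,B_{\mathcal S})=\frac1{s_v}+\sum_{k\to v}\frac{s_k-\mathrm{mmse}(X_k^n|X_v^n,B^k)}{s_k^2}.$$
By Lemma 1(a), the left-hand side is at least $1/(s_v\eta_v^{\mathcal S})$, and each MMSE term is at least $s_k\eta_k^{\mathcal S}$. Both bounds are equalities for the test channels in (2). ∎

We measure the deviation of the code from the test channels by
$$x_v^{\mathcal S}=\log\frac{h_v^{\mathcal S}}{\eta_v^{\mathcal S}},\qquad z_v^{\mathcal S}=\frac{x_v^{\mathcal S}}{s_vh_v^{\mathcal S}},\qquad a_v=\log\frac{d_v}{\mathsf N(X_v^n|B)}.$$
We have $n\sum_{\ell\notin\mathcal S}R_\ell\ge H(B)-H(B_{\mathcal S})$. By Lemma 1(a), we also have $D_v\ge d_ve^{-a_v}\ge d_v(1-a_v)$. In view of (4) and (16), inequality (6) follows once we show that
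$$\Xi=\int_0^\infty\sum_v\big(x_v-x_v^{\mathcal S_\theta}\big)\,d\theta-\sum_vc_va_v \tag{18}$$
is non-negative. To this end, we replace Lemmas 2 and 3 by their tangents at the test channels.

The logarithm of the right-hand side of (17) is concave in the variables $-\log\eta_k^{\mathcal S}$. Hence, for each hidden $v$,
$$z_v^{\mathcal S}\le\sum_{k\to v}(h_k^{\mathcal S})^2z_k^{\mathcal S}. \tag{19}$$

Given $(X_{p(v)},U_{\mathcal L})$, the variable $X_v$ has variance $s_vh_v$, and its mean has slope $h_v$ in $X_{p(v)}$. Writing $\rho_v=\rho_{p(v)v}$ and $\rho_r=0$, we get
$$d_v=h_v^2d_{p(v)}+s_vh_v,\qquad\rho_v^2=\frac{h_v^2d_{p(v)}}{d_v}. \tag{20}$$
The source remains Markov on the tree given $U_{\mathcal L}$, so the correlations $\rho_{uv}$ multiply along paths.

Now, let $u$ be an ancestor of $v$. We call the path from $u$ to $v$ *quiet* if all agents in the branches that leave it at its interior vertices are silent. A single edge is always quiet. For a quiet path, we claim that
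$$a_v\le\rho_{uv}^2a_u+(1+\rho_{uv}^2)\sum_{j\in(u,v]}x_j \tag{21}$$
where $(u,v]$ denotes the vertices of the path other than $u$.

To see this, let $s=\sum_js_j$ and $h=\prod_jh_j$ over $(u,v]$. Since the path is quiet, the test channels treat it as a single edge. Thus, $d_v=h^2d_u+sh$ and $\rho_{uv}^2=h^2d_u/d_v$. We interpolate the variables on the path by independent Brownian bridges, and group the messages according to the vertex at which their agents join the path. Then, Lemma 2 applies with $\eta=\prod_j\eta_j$, and (15) with $\vartheta=\rho_{uv}^2$ is (21). We note that the code itself may use the silent agents in any way. Inequality (21) also holds for $u=p(r)$, with $\rho_{uv}=0$, by the chain rule.

Finally, let $m_v=\sum_uc_u\rho_{uv}^2$, where the sum is over the subtree of $v$. Since the correlations multiply along paths, we have, for any real numbers $c_u$,
$$c_v=m_v-\sum_{k\to v}\rho_k^2m_k,\qquad m_v=\frac{\beta_v-\rho_v^2\beta_{p(v)}}{1-\rho_v^4}. \tag{22}$$
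Whenever all $m_v$ are non-negative, we can multiply (21) for the edge above $v$ by $m_v$ and sum over $v$. This gives
$$\sum_vc_va_v\le\sum_v(1+\rho_v^2)m_vx_v. \tag{23}$$

### 5.4 Proof of Theorem 3

We use the root given in the theorem. Let $\bar\mu_v$ be the largest weight of an agent in the subtree of $v$, with $\bar\mu_v=0$ if there is none. For $\theta\ge\bar\mu_v$, we have $x_v^{\mathcal S_\theta}=x_v$ and $z_v^{\mathcal S_\theta}=z_v$. Hence, (18) and (23) give
$$\Xi\ge\sum_v\big[\bar\mu_v-(1+\rho_v^2)m_v\big]x_v-\sum_v\int_0^{\bar\mu_v}x_v^{\mathcal S_\theta}d\theta. \tag{24}$$
We bound each $x_v^{\mathcal S_\theta}$ in the last term by applying (19) repeatedly. We stop at a vertex $k$ with $\bar\mu_k\le\theta$, where $z_k^{\mathcal S_\theta}=z_k$, or at an agent outside $\mathcal S_\theta$, where $z_k^{\mathcal S_\theta}=0$. The result is
$$\Xi\ge\sum_v\omega_vz_v \tag{25}$$
where the coefficients $\omega_v$ do not depend on the code.

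Suppose that $k\notin\mathcal T$ and $\bar\mu_k=\bar\mu_{p(k)}$. Then, $m_k=0$. Moreover, the recursion never produces the term $z_k$, since this would need $\bar\mu_k\le\theta<\bar\mu_{p(k)}$. Therefore,
$$\omega_k=\bar\mu_ks_kh_k\ge0. \tag{26}$$

Define $\nu_{p(r)}=0$ and $\nu_v=h_v^2\nu_{p(v)}-\omega_v$. Then,
$$\sum_v\omega_vz_v=\sum_{v\ \mathrm{hidden}}\nu_v\Big(\sum_{k\to v}h_k^2z_k-z_v\Big)-\sum_\ell\nu_\ell z_\ell. \tag{27}$$

First, we show that $\nu_\ell=0$ for each agent. Replace $x_v^{\mathcal S}$ by $-\partial\log h_v^{\mathcal S}/\partial\lambda_\ell$, and $a_v$ by $-\partial\log d_v/\partial\lambda_\ell$. Differentiating the equality case of (17) and the first identity in (20) shows that these numbers satisfy (19), and (21) for single edges, with equality. Hence, they satisfy (25) with equality. For these numbers, $\Xi=2\,\partial F/\partial\lambda_\ell=0$. Also, $z_\ell=1$, and $z_{\ell'}=0$ for the other agents. Thus, (27) gives $\nu_\ell=0$.

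Next, we show by induction from the leaves that $\nu_v\ge0$ for each hidden vertex with an agent below it. Such a vertex has a child $k\notin\mathcal T$ whose subtree contains an agent of weight $\bar\mu_v$. For $v\in\mathcal T$, this is the assumption of the theorem. For $v\notin\mathcal T$, it holds because no child of $v$ is in $\mathcal T$. By (26), we get $h_k^2\nu_v=\nu_k+\omega_k\ge0$.

If there is no agent below $v$, its term in (27) is zero. All other terms are non-negative by (19). Hence, $\Xi\ge0$, which completes the proof of Theorem 3.

### 5.5 Proof of Theorem 4

We choose as the root a vertex of $\mathcal T$ with at most one neighbor in $\mathcal T$. Since all $\mu_\ell$ equal one, we have
$$\Xi=\sum_vx_v-\sum_vc_va_v,\qquad2\frac{\partial F}{\partial\lambda_\ell}=d_\ell(1-\beta_\ell).$$
Thus, $\beta_\ell\le1$ for every agent, with equality for the active ones. We also note that $x_v\ge0$ if all agents in the subtree of $v$ are silent, since then $h_v=1$.

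First, we simplify the tree. Splitting $N_v$ into two independent parts inserts a hidden vertex on the edge above $v$ and does not change the problem. The value of $\beta$ at the new vertex varies continuously between its values at the two ends. Hence, we can assume that no edge joins a vertex with $\beta>1$ to a vertex with $\beta<1$.

For $v\notin\mathcal T$, we have $\beta_v=\rho_v^2\beta_{p(v)}$. Thus, the vertices outside $\mathcal T$ with $\beta_v<1$ form complete subtrees, and all agents in them are silent. We delete these subtrees, and drop their non-negative terms $x_v$ from $\Xi$.

Let $\mathcal Z$ be the set of remaining vertices with $\beta_v<1$. These vertices lie in $\mathcal T$ and are not junctions, so each has at most one remaining child. Every remaining neighbor of $\mathcal Z$ outside $\mathcal Z$ has $\beta=1$.

Next, we treat $\{\beta_j\}_{j\in\mathcal Z}$ as variables, keeping the other values of $\beta$, the code and the test channels fixed. By (22), the linear map from $c$ to $\beta$ in (7) is invertible on the remaining tree. Hence, $c$ and $\Xi$ are affine functions of these variables. Their actual values lie in the polyhedron
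$$\mathcal Q=\{\,c_j\ge0,\ \ \beta_j\le1\ \text{ for all }j\in\mathcal Z\,\}.$$

Let $k$ be the child of $j\in\mathcal Z$, with $\rho_k=0$ if there is none. By (22), $c_j$ is a positive multiple of
$$\beta_j-\alpha_j\beta_{p(j)}-\alpha_j'\beta_k$$
for some $\alpha_j,\alpha_j'\ge0$. When these three values of $\beta$ equal one, we have $c_j=\frac1{1+\rho_j^2}-\frac{\rho_k^2}{1+\rho_k^2}>0$. Hence, $\alpha_j+\alpha_j'<1$. This has two consequences:

- The smallest $\beta_j$ cannot be negative on $\mathcal Q$, so $\mathcal Q$ is bounded.
- The constraints $c_j\ge0$ and $\beta_j\le1$ cannot both be tight at a point of $\mathcal Q$.

It therefore suffices to prove $\Xi\ge0$ at an extreme point of $\mathcal Q$. At such a point, at least $|\mathcal Z|$ constraints are tight. Thus, each $j\in\mathcal Z$ has either $c_j=0$ or $\beta_j=1$.

Now, we remove the vertices $j\in\mathcal Z$ with $c_j=0$. They form disjoint downward runs. If the last vertex of a run has no child, all agents below the run are silent, and we drop its non-negative terms $x_j$. Any other run is the interior of a quiet path from some $u$ to some $v$, possibly with $u=p(r)$. We replace this path by one edge, and redefine $x_v$ as $\sum_{j\in(u,v]}x_j$ and $\rho_v$ as $\rho_{uv}$.

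On the reduced tree, (21) holds for every edge. Since $c$ vanishes on the removed vertices, (22) holds as well. Every vertex now has $\beta_v\ge1$. If an edge has an end with $\beta>1$, then neither end is in $\mathcal Z$, so $m_v$ has its original non-negative value. On every other edge, $m_v=1/(1+\rho_v^2)$. Hence, (23) applies, and with (22) it gives
$$\begin{aligned}\Xi&\ge\sum_v\big[1-(1+\rho_v^2)m_v\big]x_v\\&=\sum_v\frac{\rho_v^2(\beta_{p(v)}-1)-(\beta_v-1)}{1-\rho_v^2}\,x_v\\&=\sum_v(\beta_v-1)\Big[\sum_{k\to v}\frac{\rho_k^2\,x_k}{1-\rho_k^2}-\frac{x_v}{1-\rho_v^2}\Big].\end{aligned}$$
Only the vertices with $\beta_v>1$ contribute to the last sum. Such a vertex is hidden, and none of its edges has been deleted or replaced. By (20), its bracket equals $d_v\big(\sum_{k\to v}h_k^2z_k-z_v\big)$, which is non-negative by (19). Hence, $\Xi\ge0$, which completes the proof of Theorem 4.

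## 6 Generalization to Noiseless Agents

In this section, we allow agents that observe their vertices exactly.

**Theorem 5** *Theorems 1, 2 and 4 remain valid when $\sigma_\ell^2=0$ for some or all of the agents.*

The proof is given in Appendix C.

With two vertices and one noiseless agent at each, Theorem 1 becomes the two-encoder theorem of [7]. When one of its two constraints is made vacuous, it becomes the theorem of [5]. It also gives the region of the two-encoder problem when any number of helpers are attached to either source through arbitrary Gauss–Markov trees.

## 7 Conclusions

We have considered the Gaussian CEO problem on a tree with several distortion constraints. The Gaussian Berger–Tung scheme attains the entire region when two adjacent vertices are constrained. It attains the minimum sum-rate when the constraints lie on a path and, more generally, when every junction has an active local agent. The converse combines a Fisher information inequality at each vertex with an entropy power inequality along each path. The entire region for a general set of constraints remains open, as does the sum-rate when the agents at a junction are silent and $\beta_v<1$ there.

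## Appendices

### A Proofs of Theorem 1 and Theorem 2

We first note that
$$g(\mathcal L)\ge I(Y_\ell;U_\ell)=\tfrac12\log\big(1+\lambda_\ell\mathrm{Var}(Y_\ell)\big). \tag{28}$$
Thus, $\boldsymbol\lambda$ is bounded whenever the sum-rate is bounded. In particular, the set of pairs $(\mathbf R,\mathbf D)$ with $\mathbf R\in\mathcal R^i(\mathbf D)$ is closed.

#### A.1 Proof of Theorem 1

First, we show that (6) holds at every KKT point. If agent $\ell$ is silent, then $U_\ell$ is pure noise. Hence, changing $\mu_\ell$ changes neither $F(\boldsymbol\lambda)$ nor the derivative (5) for any other agent. For agent $\ell$ itself, (5) is continuous in $\mu_\ell$ and is non-positive at $\mu_\ell=0$. We can therefore lower the weights of the silent agents until (5) is zero for all agents. Since the rates are non-negative, it suffices to prove (6) for the lowered weights.

Take an agent of largest weight, and choose as the root the vertex of $\mathcal C$ to which it is local. Every agent below the other vertex of $\mathcal C$ is local to that vertex. Hence, Theorem 3 applies and gives (6).

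Next, we deduce the theorem without taking a convex hull. Let $\mathbf y^0=(\mathbf R^0,\mathbf D^0)\in\mathbb R^{L+2}$ be achievable. For $t>0$, define the convex function
$$\Psi(\mathbf y)=\sum_{j=1}^{L+2}e^{t(y_j-y_j^0)}.$$
We minimize $\Psi(\mathbf R,\mathbf d(\boldsymbol\lambda))$ over $\boldsymbol\lambda\ge\mathbf 0$ and $\mathbf R\in\mathcal P(\boldsymbol\lambda)$, where $\mathbf d=(d_v)_{v\in\mathcal C}$. By (28), the minimum is attained at some $\mathbf y=(\mathbf R,\mathbf d(\boldsymbol\lambda))$. Define strictly positive weights by $(\boldsymbol\mu,\mathbf w/2)=\nabla\Psi(\mathbf y)$.

Since $\mathcal P(\boldsymbol\lambda)$ is convex, $\mathbf R$ minimizes $\boldsymbol\mu^\top\mathbf R$ over it. The minimizers form a bounded face. Each vertex of this face is the unique minimizer for an arbitrarily small perturbation of $\boldsymbol\mu$. Hence, by [15, Lemma 3.3], it is a corner point
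$$R^\pi_{\pi(j)}(\boldsymbol\lambda)=g(\{\pi(j),\ldots,\pi(L)\})-g(\{\pi(j+1),\ldots,\pi(L)\})$$
for an ordering $\pi$ with $\mu_{\pi(1)}\ge\cdots\ge\mu_{\pi(L)}$. Thus, $\mathbf R=\sum_\pi p_\pi\mathbf R^\pi(\boldsymbol\lambda)$ for a distribution $p$ on such orderings.

The function
$$\boldsymbol\lambda'\mapsto\Psi\Big(\sum_\pi p_\pi\mathbf R^\pi(\boldsymbol\lambda'),\,\mathbf d(\boldsymbol\lambda')\Big)$$
is minimized at $\boldsymbol\lambda$, and its gradient there is $\nabla F(\boldsymbol\lambda)$. Hence, $\boldsymbol\lambda$ is a KKT point, and (6) gives $\nabla\Psi(\mathbf y)^\top(\mathbf y^0-\mathbf y)\ge0$. By convexity, $\Psi(\mathbf y)\le\Psi(\mathbf y^0)=L+2$. Therefore, $y_j\le y_j^0+t^{-1}\log(L+2)$ for all $j$. Letting $t\to\infty$ and using closedness, we get $\mathbf R^0\in\mathcal R^i(\mathbf D^0)$, which completes the proof.

#### A.2 Proof of Theorem 2

We have $\partial d_v/\partial\lambda_\ell=-\mathrm{Cov}(X_v,Y_\ell|U_{\mathcal L})^2<0$. Thus, the direction $(1,\ldots,1)$ points strictly into all constraints at $\boldsymbol\lambda^*$, and Lagrange multipliers exist. In other words, there are $w_v\ge0$ with $w_v(d_v-D_v)=0$ such that $\boldsymbol\lambda^*$ is a KKT point for $\mu_1=\cdots=\mu_L=1$.

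If an active agent $\ell$ is local to a junction $v$, then $1=\beta_\ell=\rho_{v\ell}^2\beta_v$, so $\beta_v\ge1$. Hence, Theorem 4 gives $\sum_\ell R_\ell\ge g(\mathcal L)$ for all $\mathbf R\in\mathcal R(\mathbf D)$. Any corner point of $\mathcal P(\boldsymbol\lambda^*)$ attains this value, which completes the proof.

### B Proof of Corollary 2

Setting $\beta_v=1$ for all $v$ in (22) gives $m_v=1/(1+\rho_v^2)$ and
$$c_v=1-\sum_{e\ni v}\frac{\rho_e^2}{1+\rho_e^2}$$
which is non-negative by assumption. With $w_v=c_v/D_v$, the given $\boldsymbol\lambda$ is therefore a KKT point with $\beta\equiv1$. The sum-rate follows from Theorems 4 and 5. The second expression in the corollary follows from the product formula for the determinant of a tree covariance matrix. Finally, $\beta\equiv1$ says that $\boldsymbol\Sigma\,\mathrm{diag}(\mathbf w)\,\boldsymbol\Sigma$ and $\boldsymbol\Sigma$ have the same diagonal, so $\boldsymbol\Pi=\mathrm{diag}(\mathbf w)$.

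### C Proof of Theorem 5

First, we consider Theorem 1. Fix a code. For each noiseless agent, replace $Y_\ell$ by
$$Y_\ell^\epsilon=\sqrt{1-\epsilon}\,Y_\ell+\sqrt\epsilon\,\tilde Y_\ell$$
where the $\tilde Y_\ell$ are independent of everything else and $\tilde Y_\ell$ has the same law as $Y_\ell$. Up to scaling, this is an observation of the form (1). It has the same law as $Y_\ell$, and it converges to $Y_\ell$ as $\epsilon\to0$.

Approximating the indicators of the encoder cells in $L^1$ by bounded continuous functions shows that the probability that any message changes tends to zero. The decoder has finitely many outputs, so the distortions of the code converge. Theorem 1 gives, for each $\epsilon$, a vector $\boldsymbol\lambda^\epsilon$ that supports the rates and the perturbed distortions. These vectors are bounded by (28). Since $g(\mathcal S)$ and $d_v$ are continuous in $(\epsilon,\boldsymbol\lambda)$, any limit point shows that $\mathbf R\in\mathcal R^i(\mathbf D)$. By closedness, the same holds for all achievable pairs.

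Next, we consider Theorem 4. We do not add a leaf for a noiseless agent $\ell$. Instead, we regard $B_\ell$ as generated at $v(\ell)$, and set $\beta_\ell=\beta_{v(\ell)}$. Relations (16) and (20)–(23) remain valid, provided that a quiet path is also required to have only silent agents at its interior vertices. Indeed, Lemma 2 allows messages that are functions of the variables on the path.

Lemma 3 remains valid at every hidden vertex that has no noiseless agent. The proof in Section 5.5 uses it only at vertices with $\beta_v>1$, and the KKT conditions give $\beta_v\le1$ at a vertex with a noiseless agent. They also show that a noiseless agent at a vertex with $\beta_v<1$ is silent. Hence, the proof applies unchanged. Theorem 2 then follows as in Appendix A.2.
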